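\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tc}{\,:\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{lem}[prp]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Strong Uncertainty Inequalities on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Many quantitative forms of the uncertainty principle (see the survey \cite{FS}) come from a single mechanism. Martini \cite{Mar} showed that inequalities of Heisenberg-Pauli-Weyl (HPW) type on manifolds, graphs and Lie groups follow from a balance between the measure $m(S)$ of a set and the norm $\|E\|_{1\to\infty}$, or more generally $\|E\|_{p\to p'}$, of a spectral projection $E$. The simplest expression of this balance is
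\begin{equation}\label{eq:basic}
\|\chi_S E\|_{2\to2}^2 \leq m(S)\,\|E\|_{1\to\infty}.
\end{equation}

Inequality \eqref{eq:basic} says nothing once its right-hand side exceeds $1$. On the real line, however, uncertainty persists at every size. Benedicks \cite{Ben} and Amrein and Berthier \cite{AB} proved that a nonzero function and its Fourier transform cannot both vanish outside sets of finite measure. Nazarov \cite{Naz} found the quantitative form of this fact:
\begin{equation}\label{eq:nazarov}
\|f\|_2^2 \leq C e^{C|S||\Sigma|}\left(\int_{\R\setminus S}|f|^2+\int_{\R\setminus\Sigma}|\widehat f|^2\right),
\end{equation}
with an absolute constant $C$. Inequalities of this kind, valid for arbitrary sets of arbitrarily large finite measure, will be called \emph{strong}. Jaming \cite{Jam} extended \eqref{eq:nazarov} to $\R^n$, with $C$ depending on $n$. Both proofs periodize $f$ along a random lattice, which cannot be done on most groups.

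On a noncommutative group there are two customary ways of measuring the spectrum of a function, and each leads to a question.

The first way counts multiplicities. If $G$ is unimodular of type I, with Plancherel measure $\mu$, a left-invariant orthogonal projection $E$ on $L^2(G)$ is given by a field of projections $E_\pi$, and $\|E\|_{1\to\infty}=\int_{\widehat G}\rank E_\pi\,d\mu(\pi)$. With this notion of size, Arnal and Ludwig \cite{AL} extended the uniqueness theorem of Benedicks to noncompact connected groups. Related results are known for the wavelet transform \cite{Wil} and the Fourier-Bessel transform \cite{GJ}. The proofs use compactness and give no constant. The question is whether Nazarov's estimate survives in such settings.

We show that it does, and with the same constant for all groups. If the identity component of a locally compact group $G$ is noncompact, then
\begin{equation}\label{eq:main}
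\|f\|_2^2 \leq 2e^{C\,m(S)\|E\|_{1\to\infty}}\left(\|f-\chi_Sf\|_2^2+\|f-Ef\|_2^2\right)
\end{equation}
for every measurable set $S$ and every left-invariant orthogonal projection $E$, where $C$ is absolute (Theorem~\ref{thm:group}). Neither unimodularity nor any growth condition is needed. The hypothesis on $G$ is necessary, and in every dimension there are groups on which the exponent has the optimal order. In fact the proof uses only one flow commuting with $E$.

The second way, studied in \cite{PS}, \cite{CPS}, \cite{EKK}, takes the Plancherel measure $\mu(\Sigma)$ of a set of representations and ignores multiplicities. The corresponding central projection $E_\Sigma$ is usually unbounded from $L^1$ to $L^\infty$, so that even \eqref{eq:basic} is lost. The question is whether the theorem of Benedicks, Amrein and Berthier holds in this sense. For semisimple groups, the versions in \cite{PS}, \cite{CPS} require the support of the function to have finite measure after saturation by a maximal compact subgroup.

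We remove this restriction for all noncompact semisimple linear groups (Theorem~\ref{thm:benedicks}). The tool is a Hilbert-Schmidt form of the Kunze-Stein phenomenon. Kunze and Stein \cite{KS} and Cowling \cite{Cow} proved that the operator norm of $\pi(f)$ is at most $C_p\|f\|_p$ for $1\leq p<2$ and tempered $\pi$. We prove that there is $p_0<2$ such that
\begin{equation}\label{eq:introks}
\|\pi(f)\|_{\HS}\leq C_p\|f\|_p \qquad\text{for $p_0<p<2$,}
\end{equation}
uniformly over the irreducible tempered representations (Theorem~\ref{thm:hs}). Hence $\|E_\Sigma\|_{p\to p'}\leq C_p^2\,\mu(\Sigma)$, which is an estimate of the type considered in \cite{Mar}. To our knowledge both \eqref{eq:main} and \eqref{eq:introks} are new.

Two related problems are not solved here. On $\R^n$ it is conjectured that the exponent in \eqref{eq:nazarov} can be lowered to $C(|S||\Sigma|)^{1/n}$ (see \cite{Jam}); we only show that no such gain from the dimension is possible on general Lie groups. We also leave open the second question for general nilpotent groups.

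Section~\ref{section:strong} contains the proof of \eqref{eq:main}, and Section~\ref{section:hs}, which is independent of it, that of \eqref{eq:introks}. In Section~\ref{section:applications} these are applied to homogeneous Riemannian manifolds, to wavelet and Fourier-Bessel transforms, and to semisimple groups.

\section{Strong uncertainty inequalities}\label{section:strong}

\subsection{Preliminaries}

Measure spaces will be $\sigma$-finite with separable $L^2$. Locally compact groups will be second countable and carry a left Haar measure $m$. We write $\chi_S$ both for the indicator of $S$ and for multiplication by it. An operator norm without subscript is the norm on $L^2$.

Two orthogonal projections $E,F$ satisfy $\|E+F\|\leq 1+\|FE\|$. Therefore
\begin{equation}\label{eq:twoproj}
(1-\|FE\|)\,\|f\|_2^2\leq \|f-Ff\|_2^2+\|f-Ef\|_2^2,
\end{equation}
and a strong inequality amounts to an upper bound for $\|FE\|$ that is smaller than $1$.

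If $(e_n)$ is an orthonormal basis of the range of $E$, then $\sum_n|e_n|^2\leq\|E\|_{2\to\infty}^2=\|E\|_{1\to\infty}$ almost everywhere. Hence
\begin{equation}\label{eq:trace}
\|\chi_SE\|_{\HS}^2\leq m(S)\,\|E\|_{1\to\infty}.
\end{equation}

Let $\widehat u(\xi)=\int u(x)e^{-2\pi ix\xi}\,dx$. We use Nazarov's theorem in the following form. There is an absolute constant $C_0$ such that, if $u\in L^2(\R)$ vanishes outside $S$, then
\begin{equation}\label{eq:nazarov2}
\|u\|_2^2\leq e^{C_0|S||\Sigma|}\int_{\R\setminus\Sigma}|\widehat u|^2.
\end{equation}
For $|S||\Sigma|\geq1/2$ this follows from \eqref{eq:nazarov}. Otherwise it follows from the elementary bound $\int_\Sigma|\widehat u|^2\leq|S||\Sigma|\,\|u\|_2^2$. The absence of a constant in front of the exponential matters, because \eqref{eq:nazarov2} will be applied infinitely many times in succession.

\subsection{The main theorems}

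\begin{thm}\label{thm:flow}
There is an absolute constant $C$ with the following property. Let $Y$ be a measure space, and let $E$ be an orthogonal projection on $L^2(\R\times Y)$ commuting with the translations of $\R$. Then, for every measurable $S\subseteq\R\times Y$,
\[\|\chi_SE\|^2\leq 1-\exp\left(-C\|\chi_SE\|_{\HS}^2\right).\]
\end{thm}

\begin{proof}
Let $s(y)=|\{x\tc(x,y)\in S\}|$ and $N=\|\chi_SE\|_{\HS}^2$. We may assume $N<\infty$. Since $S$ is the increasing union of the sets $S\cap([-n,n]\times Y)$, we may also assume that $s$ is bounded.

After Fourier transformation in $x$, the operator $E$ is a measurable field of orthogonal projections $E_\xi$ on $L^2(Y)$. Let $(b_n)$ be an orthonormal basis of $L^2(Y)$ and put
\[w(y)=\sum_n\int_\R|E_\xi b_n(y)|^2\,d\xi.\]
The operator $\widehat\phi\mapsto\chi_SE(\phi\otimes b_n)$ has kernel $\chi_S(x,y)e^{2\pi ix\xi}E_\xi b_n(y)$. Thus
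\begin{equation}\label{eq:w}
N=\int_Ys\,w,\qquad \int_\R\|\chi_AE_\xi\|_{\HS}^2\,d\xi=\int_Aw\quad\text{for measurable $A\subseteq Y$.}
\end{equation}

For $k\in\Z$ define
\[Y_k=\{s>2^{-k}\},\qquad Z_k=Y_k\setminus Y_{k-1},\qquad X_k=\{\xi\tc\|\chi_{Y_k}E_\xi\|>1/3\}.\]
The sets $Y_k$ and $X_k$ increase with $k$, and they are empty when $k$ is sufficiently negative. By \eqref{eq:w} and Chebyshev's inequality, $|X_k|\leq9\int_{Y_k}w$. So the numbers $a_k=C_02^{1-k}|X_k|$ satisfy
\begin{equation}\label{eq:sum}
\sum_ka_k\leq18C_0\int_Yw(y)\sum_{k\tc2^{-k}<s(y)}2^{-k}\,dy\leq36C_0N.
\end{equation}

Let $f\in L^2(\R\times Y)$ vanish outside $S$, let $g(\xi,y)$ be its Fourier transform in $x$, and put $\epsilon=\|f-Ef\|_2$. Set
\[u_k=\int_{(\R\setminus X_k)\times Z_k}|g|^2,\qquad d_k=\int_{X_k\times Z_k}|g|^2,\]
so that $\|f\|_2^2=\sum_k(u_k+d_k)$. We shall bound each of these two sequences in terms of the other.

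First fix $y\in Z_k$. The function $f(\cdot,y)$ vanishes outside a set of measure at most $2^{1-k}$. Applying \eqref{eq:nazarov2} with $\Sigma=X_k$ and integrating over $Z_k$, we get
\begin{equation}\label{eq:rows}
d_k\leq(e^{a_k}-1)u_k.
\end{equation}

Next fix $\xi$, and let $U_\xi$ be the union of those $Z_k$ for which $\xi\notin X_k$. It is also the increasing union of the corresponding $Y_k$, so $\|\chi_{U_\xi}E_\xi\|\leq1/3$. Write $v=g(\xi,\cdot)$ as $v'+v''$, with $v'=\chi_{U_\xi}v$. Then
\[\|v'\|_2\leq\tfrac13\left(\|v'\|_2+\|v''\|_2\right)+\|v-E_\xi v\|_2.\]
Rearranging and using the Cauchy-Schwarz inequality,
\[\|v'\|_2^2\leq\left(\tfrac12\|v''\|_2+\tfrac32\|v-E_\xi v\|_2\right)^2\leq\|v''\|_2^2+3\|v-E_\xi v\|_2^2.\]
Integrate this over $\xi\notin X_k$. The left-hand side gives at least $\sum_{j\geq k}u_j$. The term $\|v''\|_2^2$ gives the integral of $|g|^2$ over the sets $(X_j\setminus X_k)\times Z_j$, which are empty for $j\leq k$. Hence
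\begin{equation}\label{eq:columns}
\sum_{j\geq k}u_j\leq B_k,\qquad\text{where}\quad B_k=3\epsilon^2+\sum_{j>k}d_j.
\end{equation}

By \eqref{eq:rows} and \eqref{eq:columns},
\[B_{k-1}=B_k+d_k\leq e^{a_k}B_k.\]
Since $B_k\to3\epsilon^2$ as $k\to+\infty$, \eqref{eq:sum} gives $B_k\leq3e^{36C_0N}\epsilon^2$ for all $k$. For $k$ sufficiently negative, \eqref{eq:columns} then yields
\[\|f\|_2^2\leq2B_k\leq6e^{36C_0N}\|f-Ef\|_2^2.\]
This means that $\|E\chi_S\|^2\leq1-\frac16e^{-36C_0N}$, which proves the theorem when $N\geq1/2$. When $N<1/2$ we have simply $\|\chi_SE\|^2\leq N\leq1-e^{-2N}$.
\end{proof}

\begin{thm}\label{thm:group}
Let $G$ be a locally compact group whose identity component is noncompact. Let $E$ be an orthogonal projection on $L^2(G)$ commuting with left translations, with $\|E\|_{1\to\infty}<\infty$, and let $m(S)<\infty$. Then
\[\|\chi_SE\|^2\leq1-e^{-C\,m(S)\|E\|_{1\to\infty}},\]
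where $C$ is the constant of Theorem~\ref{thm:flow}, and \eqref{eq:main} holds for all $f\in L^2(G)$.
\end{thm}

\begin{proof}
By the theorems of Iwasawa and Gleason-Yamabe, $G$ has a closed subgroup $\{h_x\tc x\in\R\}$ isomorphic to $\R$ (see \cite[Corollary~2.2]{Sat}). Let $Y\subseteq G$ be a Borel transversal, so that $(x,y)\mapsto h_xy$ is a Borel isomorphism of $\R\times Y$ onto $G$. In these coordinates $m$ is invariant under the translations of $\R$, and it is finite on $[0,1]\times A$ whenever $A\subseteq Y$ is relatively compact in $G$. So $m$ is the product of Lebesgue measure and a $\sigma$-finite measure on $Y$.

The first assertion now follows from Theorem~\ref{thm:flow} and \eqref{eq:trace}. The second follows from \eqref{eq:twoproj}, since $1-t\geq(1-t^2)/2$.
\end{proof}

\subsection{The hypothesis on the group and the exponent}\label{subsection:sharp}

If the identity component of $G$ is compact, then $G$ has a compact open subgroup $U$. Right convolution by $\chi_U/m(U)$ is a projection $E$ with $\|E\|_{1\to\infty}=1/m(U)$, and it fixes $\chi_U$. No strong inequality can hold for this pair, so the hypothesis of Theorem~\ref{thm:group} is necessary.

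On $\R$, Gaussians show that the exponent in \eqref{eq:main} has the right order. The conjecture for $\R^n$ might suggest that it improves with the dimension of the group. This is not so.

\begin{prp}\label{prp:sharp}
Let $n\geq1$, and let $G=\R^n\rtimes\R^+$ be the group of translations and dilations of $\R^n$. There are a left-invariant projection $E$ with $\|E\|_{1\to\infty}<\infty$, a constant $K$ and sets $S_k\subseteq G$ such that
\[m(S_k)\leq Kk,\qquad \|\chi_{S_k}E\|^2\geq1-Ke^{-nk}\qquad\text{for all $k\geq1$.}\]
\end{prp}

\begin{proof}
Here $dm=t^{-n-1}\,dx\,dt$. Let $\phi\neq0$ be real, radial, smooth and supported in the unit ball, and let $\psi=\Delta^n\phi$. By Calder\'on's formula, the wavelet transform
\[Wf(x,t)=t^{-n/2}\int_{\R^n}f(y)\,\psi\Bigl(\frac{y-x}{t}\Bigr)\,dy\]
is a multiple of an isometry $L^2(\R^n)\to L^2(G)$. Its range is left-invariant, and $|Wf|\leq\|\psi\|_2\|f\|_2$. Let $E$ be the projection onto this range.

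Let $e_1$ be a unit vector and $\tau=\sum_{j=0}^{2n}(-1)^j\binom{2n}{j}\delta_{je_1}$. Since $|\widehat\tau(\xi)|\lesssim\min\{1,|\xi|^{2n}\}$, there is a nonzero $f\in L^2(\R^n)$ with $\Delta^nf=\tau$. Then
\[Wf(x,t)=t^{3n/2}\int\phi\Bigl(\frac{y-x}{t}\Bigr)\,d\tau(y).\]
This function vanishes outside the cones $|x-je_1|\leq t$. It is $O(\min\{t^{3n/2},t^{-n/2}\})$, because $\tau$ is a difference of order $2n$. The image of $m$ on each cone under $(x,t)\mapsto t$ is a multiple of $dt/t$. So it suffices to take for $S_k$ the part of the cones where $|\log t|\leq k$.
\end{proof}

\section{A Hilbert-Schmidt estimate on semisimple groups}\label{section:hs}

In this section $G$ is a connected semisimple linear Lie group. The letters $c,C$ denote positive constants which depend only on $G$, unless a subscript says otherwise, and which may change from line to line.

\begin{thm}\label{thm:hs}
There are $C>0$ and $0<\theta<1$ such that, with
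\[\Phi(s)=C\min\{s,1\}^\theta\log^C(e+s),\]
every irreducible tempered representation $\pi$ of $G$ satisfies
\begin{equation}\label{eq:hs}
\|\pi(f)\|_{\HS}^2\leq\Phi\left(\|f\|_1^2/\|f\|_2^2\right)\|f\|_2^2\qquad\text{for $0\neq f\in L^1\cap L^2(G)$.}
\end{equation}
Moreover, if $2/(1+\theta)<p<2$, then $\|\pi(f)\|_{\HS}\leq C_p\|f\|_p$ for $f\in L^1\cap L^p(G)$.
\end{thm}

For functions supported in a fixed compact set, a bound $\|\pi(f)\|_{\HS}\lesssim\|f\|_2$ follows from Harish-Chandra's estimates for characters. The difficulty is global: characters are singular along an unbounded variety, and a set of small measure can follow that variety arbitrarily far.

We therefore estimate the orbital integrals of $|f|*|f|^*$, a function which is both nonnegative and positive definite. The induction over Cartan subgroups and the use of averaged discrete series characters are borrowed from Herb's Fourier inversion of orbital integrals \cite{Herb}.

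\subsection{Preliminaries}

Passing to a finite cover, we may assume that $G$ lies in a simply connected complexification. Fix a Cartan involution, with maximal compact subgroup $K$. All Cartan subgroups will be stable under it. The facts (a)--(d) below are due to Harish-Chandra \cite{HC1}, \cite{HC2}; see also \cite[Chapters~X--XIII]{Kna}.

\medskip
\emph{(a) Orbital integrals.} A Cartan subgroup $T$ is abelian, and $T=(T\cap K)\times A$ with $A=\exp\mathfrak a$. We write $|t|$ for the norm of the logarithm of the $A$-component of $t$. For regular $t\in T$ and $\varphi\in C_c^\infty(G)$, let
\[D(t)=\prod_\alpha|1-t^\alpha|^{1/2},\qquad O_T\varphi(t)=D(t)\int_{G/T}\varphi(xtx^{-1})\,dx,\]
where the product is over all roots. We also regard $D$ as a class function on $G$. The function $O_T\varphi$ is bounded and has bounded support. If $\Theta$ is a class function with $D\Theta$ bounded, Weyl's integration formula reads
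\begin{equation}\label{eq:weyl}
\int_G\varphi\,\Theta=\sum_Tc_T\int_TD\Theta\cdot O_T\varphi,\qquad c_T>0,
\end{equation}
where $T$ runs over the finitely many conjugacy classes of Cartan subgroups. It also holds for $\Theta=1$.

\medskip
\emph{(b) Descent.} Fix $T$, and let $MAN$ be a parabolic subgroup in which $MA$ is the centralizer of $A$. Let $H$ be the connected semisimple part of $M$, and let $Z=(Z\cap K)\times A$ be the center of $MA$. The complexification of $H$ is simply connected, the torus $B=T\cap H$ is a compact Cartan subgroup of $H$, and $T=BZ$. (The group $H$ may be trivial.)

If $J$ is a Cartan subgroup of $H$, multiplication maps $J\times Z$, with finite kernel, onto an open subgroup of a Cartan subgroup $T_J$ of $G$. We have $T_B=T$. If $J$ is not conjugate to $B$, the vector part of $T_J$ has dimension larger than $\dim A$.

For $h\in H$ and $z\in Z$, let
\[u_z(h)=|\det\mathrm{Ad}(z)|_{\mathfrak n}|^{1/2}\int_K\int_N\varphi(khznk^{-1})\,dn\,dk.\]
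This is a smooth compactly supported function on $H\times Z$, and
\begin{equation}\label{eq:descent}
O_{T_J}\varphi(jz)=c\,O_Ju_z(j)\qquad\text{almost everywhere,}
\end{equation}
where $O_J$ is the orbital integral of $H$.

\medskip
\emph{(c) Discrete series.} Let $W$ be the Weyl group of the complexification of $H$ with respect to $B$. The discrete series of $H$ is the disjoint union of finite sets $\Pi_\lambda$, indexed by the regular dominant weights $\lambda$. Let $\Theta_\lambda$ be the sum of the characters of the members of $\Pi_\lambda$, and let $D_H$ be the function $D$ of the group $H$. On $B$,
\begin{equation}\label{eq:onB}
D_H\Theta_\lambda(b)=\varepsilon(b)\sum_{w\in W}\sgn(w)\,b^{w\lambda},
\end{equation}
where $\varepsilon$ does not depend on $\lambda$, $|\varepsilon|=1$, and $\varepsilon(wb)=\sgn(w)\varepsilon(b)$.

Let $J=J_K\times\exp\mathfrak a_J$ be another Cartan subgroup of $H$, and let $\iota:J_\C\to B_\C$ be induced by an inner automorphism of $H_\C$. Up to a null set, $J$ is a finite union of pieces $j_0J_K^0\exp\mathcal C$. Here $j_0\in J_K$, $J_K^0$ is the identity component of $J_K$, and $\mathcal C\subseteq\mathfrak a_J$ is one of the open cones cut out by the real roots. On each piece,
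\begin{equation}\label{eq:onJ}
D_H\Theta_\lambda(j)=\varepsilon_J(j)\sum_{w\in W}n_w\,(w\iota j)^\lambda,
\end{equation}
where $|\varepsilon_J|=1$, and neither $\varepsilon_J$ nor the integers $n_w$ depend on $\lambda$. Moreover $n_w=0$ unless $|(w\iota j)^\lambda|\leq1$ on the piece for all $\lambda$ (see also \cite{GKM}).

\medskip
\emph{(d) The Plancherel formula.} For $\sigma\in\Pi_\lambda$ and $\eta\in\widehat Z$, let $\pi_{\sigma,\eta}$ be the representation of $G$ unitarily induced from the representation $\sigma\otimes\eta\otimes1$ of $HZN$. We take it to be zero if $\sigma$ and $\eta$ disagree on $H\cap Z$. Every irreducible tempered representation is a direct summand of some $\pi_{\sigma,\eta}$, for some $T$. Setting $g_\lambda(z)=\int_Hu_z\Theta_\lambda$, we have
\begin{equation}\label{eq:induced}
\widehat g_\lambda(\eta):=\int_Zg_\lambda\,\eta=c\sum_{\sigma\in\Pi_\lambda}\tr\pi_{\sigma,\eta}(\varphi).
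\end{equation}
The Plancherel formula is
\[\varphi(e)=\sum_T\sum_\sigma\int_{\widehat Z}\tr\pi_{\sigma,\eta}(\varphi)\,p_T(\sigma,\eta)\,d\eta.\]
Write $\eta|_A=e^{i\nu}$, and let $\gamma$ be the infinitesimal character of $\pi_{\sigma,\eta}$. The density $p_T$ is comparable to $\prod_{\alpha>0}|\langle\gamma,\alpha\rangle|$, multiplied, for each positive real root $\alpha$, by the modulus of $\tanh$ or $\coth$ of $\pi\langle\nu,\alpha\rangle/\langle\alpha,\alpha\rangle$.

We need only a lower bound. Let $\mathcal R$ be the set of positive roots that do not vanish on $\mathfrak a$. Then $|\langle\gamma,\alpha\rangle|\geq|\langle\nu,\alpha\rangle|$ for $\alpha\in\mathcal R$, and $|\langle\gamma,\alpha\rangle|\geq c$ for the other positive roots. Consequently, if $\varphi=f*f^*$, then $\widehat g_\lambda\geq0$ and
\begin{equation}\label{eq:plancherel}
\sum_\lambda\int_{\widehat Z}\widehat g_\lambda(\eta)\prod_{\alpha\in\mathcal R}\min\{1,|\langle\nu,\alpha\rangle|\}^2\,d\eta\leq C\|f\|_2^2.
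\end{equation}

\subsection{Two lemmas}

The first lemma passes estimates from the noncompact Cartan subgroups of $H$ to the compact one.

\begin{lem}\label{lem:elliptic}
Let $u\in C_c^\infty(H)$, $\Theta_\lambda(u)=\int_Hu\,\Theta_\lambda$ and $1<p\leq2$. Then
\begin{equation}\label{eq:charbound}
|\Theta_\lambda(u)|\leq C\sum_J\|O_Ju\|_{L^1(J)},
\end{equation}
\begin{equation}\label{eq:elliptic}
\Bigl\|\sum_{w\in W}O_Bu(w\,\cdot)\Bigr\|_{L^p(B)}\leq C_p\Bigl(\sum_\lambda|\Theta_\lambda(u)|^2\Bigr)^{1/2}+C_p\sum_{J\neq B}\|O_Ju\|_{L^p(J)}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:onB} and \eqref{eq:onJ} we have $|D_H\Theta_\lambda|\leq C$. So \eqref{eq:charbound} follows from Weyl's formula on $H$.

Let $q=p'$. For a finitely supported family $(c_\lambda)$ put
\[\psi=\sum_\lambda c_\lambda D_H\Theta_\lambda,\qquad P(b)=\sum_\lambda c_\lambda b^\lambda\quad(b\in B_\C).\]
By \eqref{eq:onB}, $\bar\varepsilon\psi|_B$ ranges over all the $W$-antisymmetric trigonometric polynomials. Hence the functions $\psi|_B$ are dense among the $W$-invariant elements of $L^q(B)$, and
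\[\|(c_\lambda)\|_{\ell^2}\leq C\|\psi\|_{L^2(B)}\leq C\|\psi\|_{L^q(B)}.\]
Weyl's formula gives
\[c_B\int_B\psi\,O_Bu=\sum_\lambda c_\lambda\Theta_\lambda(u)-\sum_{J\neq B}c_J\int_J\psi\,O_Ju.\]
By duality, \eqref{eq:elliptic} is therefore a consequence of
\begin{equation}\label{eq:extension}
\|\psi\|_{L^q(J)}\leq C_p\|\psi\|_{L^q(B)}.
\end{equation}

To prove \eqref{eq:extension}, identify $B$ with a power of $\T$ by means of the fundamental weights. Then $P|_B$ is the part of $\bar\varepsilon\psi|_B$ in which all frequencies are positive. By the theorem of M.~Riesz,
\[\|P\|_{L^q(B)}\leq C_p\|\psi\|_{L^q(B)}.\]
On a piece of $J$, \eqref{eq:onJ} gives $|\psi(j)|\leq\sum_w|n_w|\,|P(w\iota j)|$. It remains to bound the $L^q$ norm of $P(w\iota\,\cdot)$ on the piece, when $n_w\neq0$, by $C\|P\|_{L^q(B)}$.

The Cartan involution preserves the coroot lattice, so $\mathfrak a_J$ and $\mathcal C$ are rational. After subdividing $\mathcal C$, we may assume that it is generated by a basis $X_1,\dots,X_s$ of $\mathfrak a_J$ lying in that lattice. The numbers $k_i(\lambda)=-\lambda(w\iota X_i)$ are then nonnegative integers for all regular dominant $\lambda$. They are in fact positive, because a nonzero linear form which is nonnegative on an open cone is positive there. For $b\in B$ and $\zeta_i=e^{-x_i}$,
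\[P\Bigl(b\exp w\iota\sum_ix_iX_i\Bigr)=\sum_\lambda c_\lambda b^\lambda\,\zeta_1^{k_1(\lambda)}\cdots\zeta_s^{k_s(\lambda)}=:P_b(\zeta)\]
is thus a polynomial divisible by each $\zeta_i$.

If $g$ is a polynomial in one variable with $g(0)=0$, the Fej\'er-Riesz inequality applied to $g(\zeta)/\zeta$ gives
\[\int_0^1|g(r)|^q\,\frac{dr}{r}\leq\frac12\int_0^{2\pi}|g(e^{it})|^q\,dt.\]
Using this in each variable, we obtain
\[\int_{]0,\infty[^s}|P_b(e^{-x_1},\dots,e^{-x_s})|^q\,dx\leq C\int_{\T^s}|P_b|^q.\]
Now take $b=w\iota(j_0j)$ and integrate over $j\in J_K^0$. On the right-hand side, $P$ is evaluated along a translate of a homomorphism $J_K^0\times\T^s\to B$. This homomorphism is onto, since $\mathrm{Lie}(J_K)+i\mathfrak a_J$ is the Lie algebra of the maximal compact subgroup of $J_\C$. So it carries Haar measure to Haar measure, and the right-hand side becomes $C\int_B|P|^q$.
\end{proof}

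\begin{lem}\label{lem:walls}
Let $\Omega_R=\{t\in T\tc R-1\leq|t|<R\}$. There is $\kappa>0$ such that
\[\int_{\Omega_R}D^{-\kappa}\leq Ce^{-cR}\qquad\text{for $R=1,2,\dots$}\]
\end{lem}

\begin{proof}
Let $d_\alpha(t)=\min\{|1-t^\alpha|,|1-t^{-\alpha}|\}$. Since the roots span $\mathfrak a^*$ upon restriction,
\[D(t)=\prod_{\alpha>0}e^{|\log|t^\alpha||/2}\,d_\alpha(t)\geq e^{c|t|}\prod_{\alpha>0}d_\alpha(t).\]
The integrals of $d_\alpha^{-1/2}$ over the translates of a fixed compact set are bounded, as one sees by integrating first along a one-parameter subgroup on which $\alpha$ is nontrivial. Take $1/\kappa$ equal to twice the number of positive roots, cover $\Omega_R$ by $CR^C$ such translates, and use H\"older's inequality.
\end{proof}

\subsection{The estimate of the orbital integrals}

\begin{prp}\label{prp:orbital}
Let $0\leq f\in C_c^\infty(G)$ with $\|f\|_2=1$, and let $\varphi=f*f^*$, $\delta=\|f\|_1^2$. Then, for a function $\Phi$ of the form given in Theorem~\ref{thm:hs},
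\[\sum_T\|O_T\varphi\|_{L^1(T)}\leq\Phi(\delta).\]
\end{prp}

\begin{proof}
Write $O_T=O_T\varphi$. These functions are nonnegative, and by \eqref{eq:weyl}
\begin{equation}\label{eq:mass}
\int_TD\,O_T\leq C\delta.
\end{equation}
Put
\[I=1+\sum_T\|O_T\|_1<\infty,\qquad\Lambda=\log(e+\delta).\]
The symbol $\I$ will stand for any quantity $C\Lambda^CI^{1-c}$ with $C\geq1$ and $0<c<1$. We claim that for each $T$ there are $p>1$ and $\theta>0$, depending only on $G$, such that
\begin{equation}\label{eq:claim}
\|O_T\|_p\leq\I,\qquad\|O_T\|_1\leq\min\{\delta,1\}^\theta\,\I.
\end{equation}
The claim gives $I\leq1+C\Lambda^CI^{1-c}$, hence $I\leq C\Lambda^C$. Inserting this in the second inequality of \eqref{eq:claim} proves the proposition.

We prove \eqref{eq:claim} by descending induction on $\dim A$. Fix $T$ and use the notation of (b)--(d). By the inductive hypothesis and interpolation with $L^1$, there is a single $p\in\left]1,2\right]$ such that
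\begin{equation}\label{eq:inductive}
\|O_{T_J}\|_p\leq\I\qquad\text{for all $J\neq B$.}
\end{equation}
When $\dim A$ is maximal there is no such $J$.

\medskip
\emph{Step 1: removing the zeros of the Plancherel density.} Let $\ell\geq1$. For $\alpha\in\mathcal R$, let $H_\alpha\in\mathfrak a$ be the nonzero vector defined by $\nu(H_\alpha)=\langle\nu,\alpha\rangle$. Let $\tau_\alpha$ be the uniform probability measure on the segment $\{\exp sH_\alpha\tc|s|\leq\ell\}$. Let $\beta$ be the convolution of the measures $\delta_e-\tau_\alpha$ for $\alpha\in\mathcal R$, where $\delta_e$ is the unit mass at the identity. The total variation of $\beta$ is at most $C$, and
\[|\widehat\beta(\nu)|^2\leq C\ell^C\prod_{\alpha\in\mathcal R}\min\{1,|\langle\nu,\alpha\rangle|\}^2.\]
By \eqref{eq:charbound} and \eqref{eq:descent}, $0\leq\widehat g_\lambda\leq\|g_\lambda\|_1\leq CI$. The Plancherel theorem on $Z$ and \eqref{eq:plancherel} therefore give
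\begin{equation}\label{eq:l2}
\sum_\lambda\|\beta*g_\lambda\|_{L^2(Z)}^2\leq CI\sum_\lambda\int_{\widehat Z}|\widehat\beta|^2\,\widehat g_\lambda\leq C\ell^CI.
\end{equation}

\medskip
\emph{Step 2: higher integrability on bounded sets.} On $B\times Z$ let
\[\Psi(b,z)=\sum_{w\in W}O_Bu_z(wb).\]
All the terms are nonnegative by \eqref{eq:descent}. So $O_T(bz)\leq C\Psi(b,z)$, and $\|\Psi\|_1\leq CI$.

Let $R\geq1$, and let $Z_R$, $T_R$ be the subsets of $Z$, $T$ where $|\cdot|\leq R$. Their measures are at most $CR^C$. For each $z$, apply \eqref{eq:elliptic} to the function $\int u_{za}\,d\beta(a)$, and then take the norm in $L^p(Z_R)$. Using \eqref{eq:l2} for the first term, and \eqref{eq:descent}, \eqref{eq:inductive} for the second, we get
\[\|\beta*\Psi\|_{L^p(B\times Z_R)}\leq CR^C\ell^CI^{1/2}+\I\leq R^C\ell^n\,\I\]
for some $n\geq1$ depending only on $G$.

The difference $\Psi-\beta*\Psi$ is a sum of at most $C$ functions of the form $\tau_\alpha*h$, with $\|h\|_1\leq CI$. Since $\tau_\alpha$ gives mass at most $CR/\ell$ to any ball of radius $R$,
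\[\|\Psi-\beta*\Psi\|_{L^1(B\times Z_R)}\leq CRI/\ell.\]
Hence, for every measurable $V\subseteq T_R$,
\[\int_VO_T\leq CR^C\left(|V|^{1/p'}\ell^n\,\I+I/\ell\right).\]
This is trivially true also for $0<\ell<1$. Minimizing in $\ell$, we obtain
\[\int_VO_T\leq CR^C\left(|V|^{1/p'}\I\right)^{\frac1{n+1}}I^{\frac n{n+1}}\leq R^C|V|^\epsilon\,\I,\qquad\epsilon=\frac1{p'(n+1)}.\]
This is a bound in weak $L^{1/(1-\epsilon)}(T_R)$. So, for a fixed $r$ with $1<r<1/(1-\epsilon)$,
\begin{equation}\label{eq:local}
\|O_T\|_{L^1(T_R)}+\|O_T\|_{L^r(T_R)}\leq R^C\,\I.
\end{equation}

\medskip
\emph{Step 3: summation over shells.} Define $\theta\in\left]0,1\right[$ by $\theta/\kappa=(1-\theta)/r'$, with $\kappa$ as in Lemma~\ref{lem:walls}. By H\"older's inequality,
\[\int_{\Omega_R}O_T\leq\Bigl(\int_TD\,O_T\Bigr)^\theta\,\|O_T\|_{L^r(T_R)}^{1-\theta}\Bigl(\int_{\Omega_R}D^{-\kappa}\Bigr)^{\theta/\kappa}.\]
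From \eqref{eq:mass}, \eqref{eq:local} and Lemma~\ref{lem:walls} we deduce that
\[\|O_T\|_{L^1(\Omega_R)}\leq R^C\min\{1,\delta^\theta e^{-cR}\}\,\I.\]
Interpolation with \eqref{eq:local} gives, for $2/\tilde p=1+1/r$,
\[\|O_T\|_{L^{\tilde p}(\Omega_R)}\leq R^C\min\{1,\delta^\theta e^{-cR}\}^{1/2}\,\I.\]
Finally, for $a=1$ and $a=1/2$,
\[\sum_{R=1}^\infty R^C\min\{1,\delta^\theta e^{-cR}\}^a\leq C\Lambda^C\min\{\delta,1\}^{a\theta}.\]
Summing over $R$ proves \eqref{eq:claim} for $T$, with exponent $\tilde p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
By \eqref{eq:weyl}, after adjusting the constant in $\Phi$, Proposition~\ref{prp:orbital} says that
\begin{equation}\label{eq:singular}
\int_G\frac{f*f^*}{D}\leq\Phi\left(\|f\|_1^2/\|f\|_2^2\right)\|f\|_2^2
\end{equation}
for nonzero $f\geq0$ in $C_c^\infty(G)$. By approximation and Fatou's lemma, the same holds for nonzero $f\geq0$ in $L^1\cap L^2$.

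Let $f\in C_c^\infty(G)$ be complex-valued, let $\varphi=f*f^*$, and let $\pi$ be a summand of $\pi_{\sigma,\eta}$, with $\sigma\in\Pi_\lambda$. All the traces in \eqref{eq:induced} are nonnegative. Hence, by \eqref{eq:charbound}, \eqref{eq:descent} and \eqref{eq:weyl},
\[\|\pi(f)\|_{\HS}^2\leq C\|g_\lambda\|_1\leq C\sum_T\|O_T\varphi\|_1\leq C\int_G\frac{|f|*|f|^*}{D}.\]
Together with \eqref{eq:singular}, this proves \eqref{eq:hs} on $C_c^\infty(G)$. It extends to $L^1\cap L^2$ by density, since the Hilbert-Schmidt norm is lower semicontinuous.

Let now $f\in L^1$ with $\|f\|_p=1$, and let $f_j$ be the part of $f$ where $2^j\leq|f|<2^{j+1}$. It vanishes outside a set of measure at most $2^{-jp}$, so that $\|f_j\|_1^2\leq2^{-jp}\|f_j\|_2^2$. By \eqref{eq:hs},
\[\|\pi(f_j)\|_{\HS}\leq2^{1+j(1-p/2)}\,\Phi(2^{-jp})^{1/2}.\]
These bounds are summable over $j<0$ if $p<2$, and over $j\geq0$ if $p(1+\theta)>2$.
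\end{proof}

\begin{rem}
Some lower bound on $p$ is unavoidable when $G$ is noncompact: if $\pi$ is infinite-dimensional, an approximate identity shows that \eqref{eq:introks} fails for $p=1$. We do not determine the optimal range of $p$.
\end{rem}

\section{Applications}\label{section:applications}

\subsection{Homogeneous Riemannian manifolds and Lie groups}

Let $X$ be a noncompact connected homogeneous Riemannian manifold. Then $X=G/K$, where $G$ is the identity component of the isometry group and $K$ is compact. Sets in $X$ and $G$-invariant projections on $L^2(X)$ lift to $G$, with the same measures and the same norms from $L^1$ to $L^\infty$. So Theorem~\ref{thm:group} holds on $X$. It applies to every spectral projection of the Laplace-Beltrami operator, just as it applies to every spectral projection of a left-invariant sublaplacian on a noncompact connected Lie group.

In this invariant setting, the global HPW inequality of \cite{Mar} needs only the balance condition, and no admissibility hypothesis on the volume growth.

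\begin{cor}\label{cor:hpw}
Let $X$ be a manifold as above, or a group as in Theorem~\ref{thm:group}. Let $L$ be an invariant positive self-adjoint operator on $L^2(X)$, let $E_\lambda$ be its spectral projection for $\left[0,\lambda\right[$, and let $\rho\geq0$ be measurable. Suppose that
\[m(\{\rho<r\})\,\|E_{1/r}\|_{1\to\infty}\leq N\qquad\text{for all $r>0$.}\]
Then, for all $\alpha,\beta>0$ and all $f$ in the domains of $\rho^\alpha$ and $L^\beta$,
\[\|f\|_2\leq2e^{CN/2}\,\|\rho^\alpha f\|_2^{\frac\beta{\alpha+\beta}}\,\|L^\beta f\|_2^{\frac\alpha{\alpha+\beta}},\]
where $C$ is the constant of Theorem~\ref{thm:flow}.
\end{cor}

\begin{proof}
By \eqref{eq:main},
\[\|f\|_2^2\leq2e^{CN}\left(r^{-2\alpha}\|\rho^\alpha f\|_2^2+r^{2\beta}\|L^\beta f\|_2^2\right)\]
for all $r>0$. If one of the two norms on the right vanishes, this forces $f=0$. Otherwise choose $r$ so that the two terms are equal.
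\end{proof}

\subsection{Wavelet and Fourier-Bessel transforms}

Let $G$ be as in Theorem~\ref{thm:group}, and let $\pi$ be a unitary representation of $G$. A vector $\psi$ is called admissible if $W_\psi f(x)=\langle f,\pi(x)\psi\rangle$ defines an isometry into $L^2(G)$. The projection $E$ onto the range of $W_\psi$ is then left-invariant, and $\|E\|_{1\to\infty}\leq\|\psi\|^2$. Theorem~\ref{thm:group} gives the following quantitative form of the result of \cite{Wil} on wavelets.

\begin{cor}
For every admissible $\psi$, every vector $f$ and every $S\subseteq G$ of finite measure,
\[\int_{G\setminus S}|W_\psi f|^2\,dm\geq e^{-C\,m(S)\|\psi\|^2}\|f\|^2,\]
with an absolute constant $C$.
\end{cor}

By the proof of Proposition~\ref{prp:sharp}, the dependence on $m(S)$ has the optimal order for the wavelet transform on $\R^n$, for every $n$.

Theorem~\ref{thm:flow} also applies where no transitive group acts. For $a\geq-1/2$ let
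\[dm_a(r)=\frac{2\pi^{a+1}}{\Gamma(a+1)}\,r^{2a+1}\,dr\qquad(r>0).\]
The Fourier-Bessel transform $\mathcal F_a$ is unitary on $L^2(m_a)$, has kernel bounded by $1$, and maps $e^{-\pi tr^2}$ to $t^{-a-1}e^{-\pi r^2/t}$. Ghobber and Jaming \cite{GJ} proved a strong inequality for it, with a constant depending on the two sets in an unspecified way.

\begin{cor}
For $a\geq0$ and measurable $S,\Sigma\subseteq\left]0,+\infty\right[$,
\[\|\chi_\Sigma\,\mathcal F_a\,\chi_S\|^2\leq1-e^{-C\,m_a(S)\,m_a(\Sigma)},\]
with an absolute constant $C$.
\end{cor}

\begin{proof}
Give $\R\times\left]0,+\infty\right[$ the measure $dx\,dm_{a-1/2}(y)$, and let $U$ be the tensor product of the Fourier transform with $\mathcal F_{a-1/2}$. The map $(x,y)\mapsto\sqrt{x^2+y^2}$ carries this measure to $m_a$. Composition with it intertwines $\mathcal F_a$ and $U$: this is clear on Gaussians, whose span is dense.

Let $\tilde S,\tilde\Sigma$ be the preimages of $S,\Sigma$. The projection $E=U^{-1}\chi_{\tilde\Sigma}U$ commutes with translations in $x$, and $\|\chi_{\tilde S}E\|_{\HS}^2\leq m_a(S)\,m_a(\Sigma)$. Now apply Theorem~\ref{thm:flow}.
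\end{proof}

\subsection{Semisimple Lie groups and Plancherel measure}

Let $G$ be a connected semisimple linear Lie group, with Plancherel measure $\mu$. For a Borel set $\Sigma\subseteq\widehat G$, let $E_\Sigma$ be the corresponding central projection, so that
\[\|E_\Sigma f\|_2^2=\int_\Sigma\|\pi(f)\|_{\HS}^2\,d\mu(\pi).\]
The measure $\mu$ is carried by tempered representations, and $\|f\|_1^2\leq m(S)\|f\|_2^2$ if $f$ vanishes outside $S$. So Theorem~\ref{thm:hs} gives a replacement for \eqref{eq:basic}:
\begin{equation}\label{eq:localss}
\|\chi_SE_\Sigma\|^2\leq\Phi(m(S))\,\mu(\Sigma).
\end{equation}
For large sets, the right-hand side grows only like a power of $\log m(S)$.

\begin{thm}\label{thm:benedicks}
Let $G$ be a noncompact connected semisimple linear Lie group, and let $m(S)<\infty$, $\mu(\Sigma)<\infty$. Then $\chi_SE_\Sigma$ is compact and has norm smaller than $1$. Hence there is a constant $C_{S,\Sigma}$ such that, for all $f\in L^2(G)$,
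\[\|f\|_2^2\leq C_{S,\Sigma}\left(\int_{G\setminus S}|f|^2\,dm+\int_{\widehat G\setminus\Sigma}\|\pi(f)\|_{\HS}^2\,d\mu(\pi)\right).\]
In particular, if $f\in L^2(G)$ and both $\{f\neq0\}$ and $\{\pi\tc\pi(f)\neq0\}$ have finite measure, then $f=0$.
\end{thm}

\begin{proof}
Suppose first that $S$ is relatively compact. By Harish-Chandra's regularity theorem, the character $\Theta_\pi$ of an irreducible unitary representation is a locally integrable function. For $f\in L^2(S)$,
\[\|\pi(f)\|_{\HS}^2=\int_S\int_Sf(x)\overline{f(y)}\,\Theta_\pi(xy^{-1})\,dx\,dy.\]
The kernel $\Theta_\pi(xy^{-1})$ defines a compact operator on $L^2(S)$, because on compact sets $\Theta_\pi$ is an $L^1$-limit of bounded functions. So, if $f_n\to0$ weakly in $L^2(S)$, then $\|\pi(f_n)\|_{\HS}\to0$ for each $\pi$. By \eqref{eq:hs} and dominated convergence, $\|E_\Sigma f_n\|_2\to0$. Thus $E_\Sigma\chi_S$ is compact. The same follows for any $S$ of finite measure from \eqref{eq:localss}, since $\Phi(s)\to0$ as $s\to0$.

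We conclude with the translation argument of \cite{AB}. If $\|\chi_SE_\Sigma\|=1$, compactness gives a nonzero $f$ with $f=\chi_Sf=E_\Sigma f$. Let $S_0=\{f\neq0\}$. For any set $U\supseteq S_0$ of finite measure, the function $x\mapsto m(xS_0\setminus U)$ is continuous, vanishes at the identity, and tends to $m(S_0)$ at infinity. Since $G$ is connected and noncompact, we can choose $x_1,x_2,\dots$ inductively so that
\[0<m(x_nS_0\setminus U_{n-1})<2^{-n},\qquad U_0=S_0,\quad U_n=U_{n-1}\cup x_nS_0.\]
The set $U=\bigcup_nU_n$ has finite measure. The functions $f(x_n^{-1}\,\cdot)$ are linearly independent, and all of them are fixed by the compact operator $\chi_UE_\Sigma$. This is a contradiction. The inequality now follows from \eqref{eq:twoproj}.
\end{proof}

\begin{rem}
The Fourier transform of an integrable function is holomorphic in the continuous parameter $\nu$. So the last assertion of Theorem~\ref{thm:benedicks} is substantial only when $G$ has discrete series, whose isotypic components in $L^2(G)$ contain non-analytic functions. Holomorphy alone gives neither the inequality nor \eqref{eq:localss}, whether or not there are discrete series. Unlike Theorem~\ref{thm:group}, the argument does not estimate $C_{S,\Sigma}$ for large sets.
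\end{rem}

Finally, \eqref{eq:localss} gives HPW inequalities with central weights.

\begin{cor}
Let $G$ and $\theta$ be as in Theorem~\ref{thm:hs}. Let $\rho\geq0$ on $G$ and $\tau\geq0$ on $\widehat G$ be measurable, with $m(\{\rho<r\})\leq r^{1/\theta}$ and $\mu(\{\tau<r\})\leq r$ for all $r>0$. Then, for all $\alpha,\beta>0$ and $f\in L^2(G)$,
\[\|f\|_2\leq C_{\alpha,\beta}\,\|\rho^\alpha f\|_2^{\frac\beta{\alpha+\beta}}\left(\int_{\widehat G}\tau(\pi)^{2\beta}\,\|\pi(f)\|_{\HS}^2\,d\mu(\pi)\right)^{\frac\alpha{2(\alpha+\beta)}}.\]
\end{cor}

\begin{proof}
Since $\Phi(s)\lesssim s^\theta$, there is $c>0$ such that \eqref{eq:localss} gives $\|\chi_SE_\Sigma\|\leq1/2$ for $S=\{\rho<r\}$, $\Sigma=\{\tau<c/r\}$ and all $r>0$. Apply \eqref{eq:twoproj} and choose $r$ as in the proof of Corollary~\ref{cor:hpw}.
\end{proof}

\end{document}
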